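\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\si{\sigma}
\def\om{\omega}
\def\ve{\varepsilon}
\def\vph{\varphi}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\uC{\underline{\mathbb C}}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\fM{\mathfrak M}
\def\ff{\mathfrak f}
\def\fI{\mathfrak i}
\def\fJ{\mathfrak j}
\def\dbar{\bar\partial}
\def\top{\textnormal{top}}
\def\cok{\textnormal{cok}\,}
\def\ev{\textnormal{ev}}
\def\id{\textnormal{id}}
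\def\tnd{\textnormal{d}}

\begin{document}

\title{Orientability in Real Gromov-Witten Theory\\ via General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Georgieva and Zinger showed that the uncompactified moduli spaces of real maps
to a real-orientable symplectic manifold of odd complex dimension are orientable,
whatever the involution on the domain,
and determined their first Stiefel-Whitney class in even dimensions.
We give a short proof of this theorem.
A loop of real maps sweeps out a 3-manifold with an involution.
A dimension count trivializes one real bundle pair over this manifold,
built from the tangent bundles of the target and of the domain,
and Serre duality finishes the argument.
We do not classify real bundle pairs over surfaces,
cut surfaces in half, or study homotopy classes of bundle automorphisms.
\end{abstract}

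\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
Real Gromov-Witten invariants are signed counts of $J$-holomorphic maps
that intertwine an involution on a surface with an involution on a symplectic manifold.
The signs come from orientations of moduli spaces of such maps.
Unlike in the complex theory, these orientations need not exist.
In~\cite{GZ}, Georgieva and Zinger found topological conditions on the target
under which they do exist for all types of smooth domains;
see Definition~\ref{realorient_dfn} and Theorem~\ref{main_thm}.
The purpose of this paper is to prove their theorem by a general position argument,
in which the topological type of the domain plays no role.\\

\noindent
The earlier treatments of this problem in arbitrary genus rest on a close study
of vector bundles over a single surface and of their automorphisms.
Cr\'etois~\cite{Cr0,Cr} computes the signs with which such automorphisms
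act on determinant lines.
The proof in~\cite{GZ} avoids sign computations by splitting bundles over mapping tori,
which it does by deforming their clutching functions over a half of the surface.
The later proof in \cite[Section~5]{GZconstr}, whose topological part is reworked in~\cite{GZtop},
singles out a homotopy class of trivializations over each surface.
It yields more than Theorem~\ref{main_thm}:
the orientations are canonically determined by data on the target,
and are then extended over nodal domains.
We do not consider these refinements.
A comparison of the arguments appears at the end of this section.\\

\noindent
All manifolds, bundles, and maps between them in this paper are smooth.
Let $X$ be a manifold with an involution~$\phi$, and write $X^{\phi}$ for the set of fixed points.
A \textsf{real bundle pair} over $(X,\phi)$ is a complex vector bundle~$V$
together with a fiberwise antilinear involution~$\vph$ of~$V$ covering~$\phi$.
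We usually omit~$\vph$ from the notation.
The vectors fixed by~$\vph$ form a real vector bundle
$$V^{\R}\lra X^{\phi}\,,$$
whose complexification is $V|_{X^{\phi}}$.
A section~$\xi$ of~$V$ is \textsf{real} if $\xi\circ\phi=\vph\circ\xi$.
We write $\uC$ for the \textsf{trivial} pair $X\times\C$,
with $\vph(x,c)=(\phi(x),\bar{c})$, and $kV$ for the direct sum of $k$ copies of~$V$.
Duals, tensor products, and exterior powers of real bundle pairs are taken over~$\C$
and carry the induced involutions.\\

\noindent
A \textsf{real symplectic manifold} $(X,\om,\phi)$ is a symplectic manifold
with an involution satisfying $\phi^*\om=-\om$.
Let $\cJ_{\phi}$ be the space of $\om$-compatible almost complex structures~$J$
with $\phi^*J=-J$.
Each such~$J$ makes $(TX,\tnd\phi)$ a real bundle pair.
Its isomorphism class does not depend on~$J$, since $\cJ_{\phi}$ is contractible.\\

\noindent
A \textsf{symmetric surface} is a pair $(\Si,\si)$, where $\Si$ is a closed connected oriented surface
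and $\si$ is an involution that reverses its orientation.
We write $\cJ_{\si}$ for the space of complex structures~$\fJ$ on~$\Si$ that induce the orientation
and satisfy $\si^*\fJ=-\fJ$, and $\cD_{\si}$ for the group of
diffeomorphisms of~$\Si$ that preserve the orientation and commute with~$\si$.
A map $u\colon\Si\lra X$ is \textsf{real} if $u\circ\si=\phi\circ u$.
Suppose $\Si$ has genus~$g$, $l\in\Z^{\ge0}$, $B\in H_2(X;\Z)$, and $J\in\cJ_{\phi}$.
The moduli space
$$\fM_{g,l}(X,B;J)^{\phi,\si}$$
consists of the $\cD_{\si}$-orbits of tuples $(u,\fJ,z_1,\ldots,z_l)$,
where $\fJ\in\cJ_{\si}$, $u$ is a real $(J,\fJ)$-holomorphic map with $u_*[\Si]=B$,
and the $2l$ points $z_i,\si(z_i)\in\Si$ are distinct.
If $X$ is a point, this is the Deligne-Mumford space~$\cM_{g,l}^{\si}$.
Dropping~$u$ defines a morphism
$$\ff\colon\fM_{g,l}(X,B;J)^{\phi,\si}\lra\cM_{g,l}^{\si}\,.$$

\begin{dfn}[{\cite[Definition~1.1]{GZ}}]\label{realorient_dfn}
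We call $(X,\om,\phi)$ \textsf{real-orientable} if some rank~1 real bundle pair~$L$
over $(X,\phi)$ satisfies
\begin{equation}\label{realorient_e}
w_2(TX^{\phi})=w_1(L^{\R})^2 \qquad\hbox{and}\qquad
\La_{\C}^{\top}TX\approx L^{\otimes2}\,,
\end{equation}
the second condition being an isomorphism of real bundle pairs.
\end{dfn}

\begin{thm}[{\cite[Theorem~1.2]{GZ}}]\label{main_thm}
Suppose $(X,\om,\phi)$ is real-orientable of dimension~$2n$ and
$(\Si,\si)$ is a symmetric surface of genus $g\ge2$.
The following hold for all $l\in\Z^{\ge0}$, $B\in H_2(X;\Z)$, and $J\in\cJ_{\phi}$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{odd_it} For odd~$n$, the space $\fM_{g,l}(X,B;J)^{\phi,\si}$ is orientable.
\item\label{w1_it} For any~$n$ and $g+2l\ge4$,
$$w_1\big(\fM_{g,l}(X,B;J)^{\phi,\si}\big)=(n+1)\,\ff^*w_1\big(\cM_{g,l}^{\si}\big).$$
\end{enumerate}
\end{thm}

\noindent
Both statements concern the top exterior power of the tangent bundle of the moduli space.
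If the latter is not cut out transversely, this line bundle is understood in the usual virtual sense;
see Section~\ref{setup_sec}.
The inequality in~\ref{w1_it} serves in~\cite{GZ} only to make $\cM_{g,l}^{\si}$
a manifold away from codimension~2.
We obtain~\ref{w1_it} from an isomorphism of line orbi-bundles that exists for every~$l$.\\

\noindent
The proof goes as follows.
A loop in the moduli space determines a 3-manifold~$M$ fibered over~$S^1$
by symmetric surfaces and an equivariant map $\ev\colon M\lra X$.
With $\cT$ denoting the vertical tangent bundle of~$M$, we form the real bundle pair
\begin{equation}\label{W_e}
W=\ev^*\big(TX\oplus 2L^*\big)\oplus\cT\oplus\cT^*\,.
\end{equation}
By~\eqref{realorient_e}, its top exterior power is trivial and $W^{\R}$ admits a frame
over the fixed surface in~$M$.
Away from this surface, the involution is free, and a generic real section of a pair
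of rank at least~2 has no zeros because $4>3$.
This implies that $W$ is trivial.
Passing to determinant lines of Cauchy-Riemann operators,
the summands $\ev^*TX$ and $\cT$ give the orientation line of the moduli space,
the two copies of~$\ev^*L^*$ cancel, and $\cT^*$ contributes the same as~$\uC$ by Serre duality.\\

\noindent
The main step in~\cite{GZ} is Proposition~3.2 there.
Its proof uses the classification of real bundle pairs over symmetric surfaces from~\cite{BHH}
to produce a clutching function,
corrects this function along the cycles in which the monodromy permutes the fixed circles,
halves the surface along fixed circles and crosscaps,
treats the crosscaps by a lemma from~\cite{Teh},
and contracts the result after cutting the half to a disk.
The proposition is then applied to three different bundles.
The proofs in \cite{GZconstr,GZtop} likewise need this classification
and a description of the homotopy classes of automorphisms of real bundle pairs.
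Here all of these steps are replaced by Lemma~\ref{split_lmm},
which is applied on the whole 3-manifold and only to the bundle~\eqref{W_e}.
The orientability of the Deligne-Mumford space, which requires a separate argument
in \cite[Proposition~4.1]{GZ} and \cite[Proposition~5.9]{GZconstr},
is described by the case $n=0$.

\begin{rmk}\label{credit_rmk}
The plan of trivializing bundles over mapping tori,
so as to compare determinant lines with that of the trivial pair, is due to~\cite{GZ}.
So is the use of the Kodaira-Spencer map and Serre duality in this comparison.
The summand~$2L^*$ is taken from~\cite{GZconstr}.
Lemma~\ref{split_lmm} is an equivariant form of the classical argument
that splits trivial summands off a bundle of high rank.
For real bundle pairs, this argument appears in~\cite{DG} when the fixed locus is discrete
and in \cite[Section~2]{BM} for relative $\Z_2$-CW complexes;
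the latter result contains Lemma~\ref{split_lmm}, which we prove directly.
Our contribution is the observation that this elementary fact,
applied to~\eqref{W_e}, suffices for Theorem~\ref{main_thm}.
\end{rmk}

\section{Setup}
\label{setup_sec}

\noindent
Let $(V,\vph)$ be a real bundle pair over a symmetric surface $(\Si,\si)$ and $\fJ\in\cJ_{\si}$.
A \textsf{real Cauchy-Riemann operator} on~$V$ is an operator
$$D=\nabla^{0,1}+A\colon\Ga(\Si;V)^{\vph}\lra\Ga^{0,1}_{\fJ}(\Si;V)^{\vph}$$
from the real sections of~$V$ to the $V$-valued $(0,1)$-forms~$\zeta$
with $\zeta\circ\tnd\si=\vph\circ\zeta$.
Here $\nabla$ is a complex-linear connection, $A$ is an $\R$-linear term of order zero,
and both are compatible with the involutions.
Such an operator is Fredholm, and its \textsf{determinant line} is
$$\det D=\La_{\R}^{\top}(\ker D)\otimes\big(\La_{\R}^{\top}(\cok D)\big)^*\,.$$
We use two standard properties of these lines; see \cite[Section~A.2]{MS} and~\cite{Z}.
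The determinants of a continuous family of Fredholm operators form a line bundle,
naturally with respect to isomorphisms of families.
A short exact sequence $0\lra D'\lra D\lra D''\lra0$ of such families induces
an isomorphism of line bundles
\begin{equation}\label{sum_e}
\det D\approx(\det D')\otimes(\det D'').
\end{equation}

\noindent
Let $(X,\om,\phi)$ be a real symplectic manifold and $J\in\cJ_{\phi}$.
Denote by $\cB$ the space of pairs $(u,\fJ)$, where $u\colon\Si\lra X$ is any smooth real map
and $\fJ\in\cJ_{\si}$.
The group $\cD_{\si}$ acts on~$\cB$ by
$$G^*(u,\fJ)=(u\circ G,G^*\fJ).$$
There are three $\cD_{\si}$-equivariant families of real Cauchy-Riemann operators over~$\cB$.
The first, $D_{TX}$, acts on~$u^*TX$.
It is the linearization of the $\dbar_{J,\fJ}$-operator at~$u$, defined for all~$u$
by means of the $\phi$-invariant metric $\om(\cdot,J\cdot)$; see \cite[Section~3.1]{MS}.
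The other two, $\dbar_{T\Si}$ and~$\dbar_{\C}$, are the standard $\dbar$-operators
of $(\Si,\fJ)$ on~$T\Si$ and on~$\uC$.
Their determinants are $\cD_{\si}$-equivariant line bundles over~$\cB$
and so induce line orbi-bundles over the moduli spaces.\\

\noindent
We recall how these line bundles describe the orientations of
$\fM=\fM_{g,l}(X,B;J)^{\phi,\si}$ for $g\ge2$.
Allowing the marked domain to vary enlarges the linearization to an operator
$$\Ga(\Si;u^*TX)^{\tnd\phi}\oplus T\cM_{g,l}^{\si}\lra\Ga^{0,1}_{\fJ}(\Si;u^*TX)^{\tnd\phi}$$
that restricts to $D_{TX}$ on the first summand.
If this operator is onto, its kernel is~$T\fM$.
In general, $\La_{\R}^{\top}T\fM$ means its determinant.
By~\eqref{sum_e},
$$\La_{\R}^{\top}T\fM\approx(\det D_{TX})\otimes\ff^*\La_{\R}^{\top}T\cM_{g,l}^{\si}\,.$$
Since $g\ge2$, the kernel of $\dbar_{T\Si}$ is zero, and
the Kodaira-Spencer map gives an exact sequence
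$$0\lra\bigoplus_{i=1}^lT_{z_i}\Si\lra T\cM_{g,l}^{\si}\lra\cok\dbar_{T\Si}\lra0\,;$$
see \cite[Section~3.1]{Liu}.
The first term is oriented by the orientation of~$\Si$, which $\cD_{\si}$ preserves.
Thus,
\begin{equation}\label{tangent_e}
\La_{\R}^{\top}T\fM\approx(\det D_{TX})\otimes(\det\dbar_{T\Si})^*
\end{equation}
as line orbi-bundles.
The same holds if the $\dbar_{J,\fJ}$-equation is perturbed as in~\cite{RT}
to achieve transversality, since this changes $D_{TX}$ only by a term of order zero.\\

\noindent
By a \textsf{loop} we mean an element $G\in\cD_{\si}$ together with a smooth path
$b_t=(u_t,\fJ_t)$ in~$\cB$, $t\in[0,1]$,
which is constant near the endpoints and satisfies $b_1=G^*b_0$.
For a $\cD_{\si}$-equivariant real line bundle~$\lambda$ over~$\cB$,
the action of~$G$ identifies the fibers over $b_0$ and~$b_1$.
We call the resulting line bundle over $S^1=\R/\Z$ the \textsf{restriction} of~$\lambda$ to the loop.
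Constant paths are allowed, so loops also account for the automorphisms of maps.

\begin{lmm}\label{loop_lmm}
If the restriction of~$\lambda$ to every loop is orientable,
then $\lambda$ has a $\cD_{\si}$-invariant orientation.
\end{lmm}

\begin{proof}
The space $\cB$ is locally path-connected, and each path in it is homotopic,
with fixed endpoints, to a smooth path constant near them.
The loops with $G=\id$ therefore show that $\lambda$ is orientable over each component of~$\cB$.
If $G$ maps a component to itself, a loop from a point~$b_0$ of this component to~$G^*b_0$
shows that $G$ preserves the orientations of~$\lambda$ over it.
We can thus orient $\lambda$ over one component in each $\cD_{\si}$-orbit of components
and carry this orientation to the others by the action.
\end{proof}

\noindent
A loop determines a closed 3-manifold with an involution and an equivariant map to~$X$:
\begin{gather*}
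M=\big([0,1]\times\Si\big)\big/\!\sim\,,\qquad (1,z)\sim\big(0,G(z)\big),\\
\si_M[t,z]=\big[t,\si(z)\big],\qquad \ev[t,z]=u_t(z).
\end{gather*}
The manifold~$M$ fibers over~$S^1$.
The fixed locus~$F$ of~$\si_M$ is a closed surface, possibly empty or disconnected,
which fibers over~$S^1$ with fiber~$\Si^{\si}$.
The complex structures~$\fJ_t$ and $\tnd\si_M$ make
the vertical tangent bundle~$\cT$ of~$M$ a rank~1 real bundle pair.\\

\noindent
Every real bundle pair~$V$ over $(M,\si_M)$ carries a family~$D_V$ of real Cauchy-Riemann operators
on the fibers of $M\lra S^1$, for example the one induced by an invariant connection.
Any two such families are joined by a straight line of such families.
The number
$$\ve(V)=\big\langle w_1(\det D_V),[S^1]\big\rangle\in\Z_2$$
therefore depends only on the isomorphism class of~$V$.
By~\eqref{sum_e},
\begin{equation}\label{add_e}
\ve(V\oplus V')=\ve(V)+\ve(V').
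\end{equation}
The restrictions of $\det D_{TX}$, $\det\dbar_{T\Si}$, and $\det\dbar_{\C}$ to the loop
are the bundles $\det D_V$ with $V=\ev^*TX$, $\cT$, and~$\uC$, respectively.

\begin{lmm}\label{serre_lmm}
For every loop, $\ve(\cT^*)=\ve(\uC)$.
\end{lmm}

\begin{proof}
We use the standard $\dbar$-operators on both pairs.
Over $t\in S^1$, their kernels and cokernels are the subspaces of
the Dolbeault groups $H^{1,q}(\Si,\fJ_t)$ and $H^{0,q}(\Si,\fJ_t)$
represented by forms with $\si^*\alpha=\bar\alpha$.
These subspaces are real forms of the Dolbeault groups.
Their dimensions do not depend on~$t$, so they form vector bundles over~$S^1$.
By Serre duality \cite[p153]{GH}, the pairings
$$H^{1,q}\otimes H^{0,1-q}\lra\C,\qquad
\alpha\otimes\beta\lra\fI\int_{\Si}\alpha\wedge\beta,\qquad q=0,1,$$
are nondegenerate.
They are invariant under~$G$, because $G$ preserves the orientation of~$\Si$.
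They are real on the above subspaces, because $\si$ reverses~it.
Thus,
$$\ker\dbar_{\cT^*}\approx(\cok\dbar_{\C})^* \qquad\hbox{and}\qquad
\cok\dbar_{\cT^*}\approx(\ker\dbar_{\C})^*$$
as bundles over~$S^1$, and the two determinant line bundles are isomorphic.
\end{proof}

\section{Topological preliminaries}
\label{top_sec}

\noindent
This section contains the triviality criterion that we will apply to~\eqref{W_e};
see Proposition~\ref{triv_prp}.
Throughout it, $M$ is any closed 3-manifold with an involution~$\si_M$
whose fixed locus~$F$ is a surface or is empty.

\begin{lmm}\label{split_lmm}
Let $(V,\vph)$ be a real bundle pair of rank $r\ge1$ over $(M,\si_M)$.
If $V^{\R}\lra F$ is trivial, then
$$V\approx(r-1)\uC\oplus\La_{\C}^{\top}V$$
as real bundle pairs.
\end{lmm}

\begin{proof}
The claim is clear for $r=1$, so let $r\ge2$.
Choose a frame $e_1,\ldots,e_r$ for~$V^{\R}$ and extend $e_1$ to a section~$\eta$ of~$V$ over~$M$.
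The section
$$\xi=\tfrac12\big(\eta+\vph\circ\eta\circ\si_M\big)$$
is real and equals~$e_1$ on~$F$.
Its zero set is thus a compact subset of $M-F$.\\

\noindent
The involution acts freely on $M-F$.
The real sections of~$V$ over this set are therefore the same as the sections of
$$\big(V|_{M-F}\big)\big/\vph\lra(M-F)\big/\si_M\,,$$
which is an ordinary vector bundle of real rank $2r\ge4$ over a 3-manifold.
By the transversality theorem \cite[Chapter~3]{Hirsch},
we can change $\xi$ on a compact neighborhood of its zero set in $M-F$
so that it becomes transverse to the zero section of this bundle.
Since $2r>3$, the new real section~$\xi$ has no zeros.
It still equals $e_1$ on~$F$.\\

\noindent
The line spanned by~$\xi$ is a copy of~$\uC$ in~$V$.
Its orthogonal complement~$V'$ with respect to a $\vph$-invariant Hermitian metric
is a real bundle pair of rank $r-1$, and
$$V\approx\uC\oplus V',\qquad \La_{\C}^{\top}V'\approx\La_{\C}^{\top}V,\qquad
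(V')^{\R}\approx V^{\R}/\R e_1\,.$$
The last bundle is framed by $e_2,\ldots,e_r$.
The claim now follows by induction on~$r$.
\end{proof}

\begin{prp}\label{triv_prp}
Let $W$ be a real bundle pair of rank $r\ge3$ over $(M,\si_M)$.
If $\La_{\C}^{\top}W\approx\uC$ and $w_2(W^{\R})=0$, then $W\approx r\uC$.
\end{prp}

\begin{proof}
The line bundle $\La_{\R}^{\top}(W^{\R})=(\La_{\C}^{\top}W)^{\R}$ is trivial,
so $W^{\R}$ is orientable.
Since $w_2(W^{\R})=0$, its structure group lifts to $\textnormal{Spin}(r)$.
This group is connected and simply connected for $r\ge3$,
and so every principal $\textnormal{Spin}(r)$-bundle over the surface~$F$ has a section.
Thus $W^{\R}$ is trivial, and Lemma~\ref{split_lmm} applies.
\end{proof}

\section{Proofs of main statements}
\label{mainpf_sec}

\noindent
We now orient one line bundle over the space~$\cB$ of all real maps.
Both parts of Theorem~\ref{main_thm} follow from this by~\eqref{tangent_e}.

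\begin{prp}\label{main_prp}
Let $(X,\om,\phi)$ be real-orientable of dimension $2n\ge0$, $J\in\cJ_{\phi}$,
and $(\Si,\si)$ be a symmetric surface of any genus.
The line bundle
\begin{equation}\label{main_e}
(\det D_{TX})\otimes(\det\dbar_{T\Si})^*\otimes(\det\dbar_{\C})^{\otimes(n+1)}\lra\cB
\end{equation}
has a $\cD_{\si}$-invariant orientation.
\end{prp}

\begin{proof}
By Lemma~\ref{loop_lmm}, it is enough to show that
\begin{equation}\label{goal_e}
\ve(\ev^*TX)+\ve(\cT)=(n+1)\,\ve(\uC)
\end{equation}
for every loop.
Let $L$ be as in~\eqref{realorient_e} and $W$ be the pair~\eqref{W_e} over the associated
manifold $(M,\si_M)$; its rank is $n+4$.
By the second condition in~\eqref{realorient_e},
$$\La_{\C}^{\top}W\approx
\ev^*\big(L^{\otimes2}\otimes(L^*)^{\otimes2}\big)\otimes\cT\otimes\cT^*\approx\uC\,.$$
The same condition implies that $w_1(TX^{\phi})=0$.
Define classes in $H^1(F;\Z_2)$ by
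$$a=\ev^*w_1(L^{\R})\qquad\hbox{and}\qquad b=w_1(\cT^{\R}).$$
By the first condition in~\eqref{realorient_e} and the Whitney product formula,
the total Stiefel-Whitney class of~$W^{\R}$ over the surface~$F$ is
$$w(W^{\R})=(1+a^2)(1+a)^2(1+b)^2=1+b^2\,.$$
Since $\cT^{\R}$ is the vertical tangent bundle of $F\lra S^1$,
the bundle $TF$ is the sum of $\cT^{\R}$ and a trivial line bundle.
Thus, $w_1(TF)=b$ and $w_2(TF)=0$.
On a closed surface, $w_1^2=w_2$ by Wu's formula \cite[Section~11]{MiSt}.
It follows that $b^2=0$, and so $w_2(W^{\R})=0$.\\

\noindent
By Proposition~\ref{triv_prp}, $W\approx(n+4)\uC$.
Applying~\eqref{add_e} to both sides, we obtain
$$\ve(\ev^*TX)+2\,\ve(\ev^*L^*)+\ve(\cT)+\ve(\cT^*)=(n+4)\,\ve(\uC)\in\Z_2\,.$$
The second term vanishes, and $\ve(\cT^*)=\ve(\uC)$ by Lemma~\ref{serre_lmm}.
This gives~\eqref{goal_e}.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{main_thm}}}]
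Let $\fM=\fM_{g,l}(X,B;J)^{\phi,\si}$.
The operator $\dbar_{\C}$ depends only on the domain, so its determinant over~$\fM$
is the pullback by~$\ff$ of its determinant over~$\cM_{g,l}^{\si}$.
An invariant orientation of~\eqref{main_e} orients the induced line orbi-bundle over~$\fM$.
By~\eqref{tangent_e} and Proposition~\ref{main_prp}, we thus have
\begin{equation}\label{final_e}
\La_{\R}^{\top}T\fM\approx\ff^*(\det\dbar_{\C})^{\otimes(n+1)}\,.
\end{equation}
If $n$ is odd, the right-hand side is the square of a real line bundle and so is orientable.
This proves~\ref{odd_it}.
A point is real-orientable, with $n=0$ and $L=\uC$.
For this target, \eqref{final_e} reads
$$\La_{\R}^{\top}T\cM_{g,l}^{\si}\approx\det\dbar_{\C}\,.$$
Substituting this into~\eqref{final_e} and taking~$w_1$ proves~\ref{w1_it}.
\end{proof}

\begin{rmk}\label{twisted_rmk}
Georgieva and Ionel \cite[Appendix~A]{GI} observed that~\eqref{realorient_e} can be weakened to
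the existence of a complex line bundle $\Theta\lra X$ with
$$w_2(TX^{\phi})=w_2(\Theta)|_{X^{\phi}} \qquad\hbox{and}\qquad
\La_{\C}^{\top}TX\approx\Theta\otimes\phi^*\overline\Theta\,,$$
where the involution on the last bundle swaps the factors.
The above proof covers this case once $2L^*$ in~\eqref{W_e} is replaced by the pair
$E=\Theta^*\oplus\phi^*\overline\Theta{}^*$, with the involution swapping the summands.
Indeed, $\La_{\C}^{\top}W$ remains trivial, and $w_2(W^{\R})$ remains zero because
$E^{\R}\approx\Theta^*|_{X^{\phi}}$.
The real sections of $\ev^*E$ are the same as the sections of $\ev^*\Theta^*$,
so the Cauchy-Riemann operators on them can be taken complex-linear and $\ve(\ev^*E)=0$.
\end{rmk}

\end{document}
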